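\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}
\title{Cubic exponential sums and the $(2,3,p)$ triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p\ge7$, we show that the family of cubic exponential sums in characteristic $p$ is the reduction of the local system which uniformizes the $(2,3,p)$ triangle curve. This determines the integral monodromy of the family at all primes other than $p$. For even $k$, it also identifies a factor of the symmetric power $L$-function $M_k(T)$ with the Euler factor at $p$ of a Galois representation of conductor one, attached to modular forms for the triangle group.

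For $p=7$ and $p=11$ the group is arithmetic. The factor is then a Hecke polynomial, and the values of the sums are counted by class numbers. For $p=7$ and every $k$, the whole of $M_k(T)$ is the characteristic polynomial of an Atkin operator.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetric power $L$-functions of a universal family of elliptic curves are essentially Hecke polynomials \cite{Ihara,Dwork,Adolphson}. With this example as a guide, Haessig \cite{H} studied the corresponding $L$-functions for the exponential sums of $x^3+\lambda x$. Their degrees and trivial factors are now known \cite{HR}, as is the related Hodge theory \cite{SY}. The purpose of this paper is to show that they also come from modular forms, on a Fuchsian group which depends on the characteristic.

Fix a prime $p\ge7$ and put $\zeta:=e^{2\pi i/p}$. For $q=p^n$, $a\in\F_q^*$ and $b\in\F_q$, define
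\[
S_q(a,b):=\sum_{x\in\F_q}\zeta^{\Tr_{\F_q/\F_p}(ax^3+bx)}.
\]
If $\rho,\bar\rho$ are the roots of $X^2-tX+m$, write $P_k(t,m):=\sum_{i=0}^k\rho^i\bar\rho^{k-i}$. The $L$-function of \cite{H} is
\begin{equation}\label{E:Mk}
M_k(T)=\exp\Big(\sum_{n\ge1}\frac{T^n}{n}\sum_{\lambda\in\F_{p^n}}P_k\big(-S_{p^n}(1,\lambda),p^n\big)\Big).
\end{equation}
For $b\ne0$ the sum depends only on $j:=b^3/a$, and it defines a rank two sheaf $\cA$ on the punctured $j$-line. For $k$ even, put
\[
E_k(T):=\det\big(1-T\Frob\mid H^1(\PP^1_{\overline\F_p},\iota_*\mathrm{Sym}^k\cA)\big),
\]
where $\iota$ always denotes the inclusion into $\PP^1$. This is the factor of the pure part of $M_k(T)$ on which the symmetry $\lambda\mapsto\omega\lambda$, $\omega^3=1$, acts trivially.

Let $K:=\Q(\zeta)$, let $F$ be its real subfield, and let $\wp$ be the prime of $F$ above $p$. Let $\Delta\subset PSL_2(\mathbb R)$ be the triangle group of signature $(2,3,p)$, and let $\cS_{k+2}(\Delta)$ be its space of modular forms of weight $k+2$. For even $k>0$, the Eichler--Shimura space $\cS_{k+2}(\Delta)\oplus\overline{\cS_{k+2}(\Delta)}$ has an $\ell$-adic form $H_k$, with $\ell\neq p$, on which $\mathrm{Gal}(\overline\Q/K)$ acts. It is defined in \S\ref{S:Cohom}, in the manner of Scholl \cite{Scholl}.

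By Takeuchi \cite{Takeuchi}, $\Delta$ is arithmetic exactly when $p=7$ or $11$. For these two primes set
\[
\varpi:=4\sin^2(2\pi/p),\qquad \eta:=\prod_{r=2}^{(p-1)/2}2\sin(2\pi r/p).
\]
Both lie in $O_F$, the first is a totally positive generator of $\wp$, and $\eta^2\varpi=p$. There is then a Hecke operator $\cT(\varpi)$ for $\Delta$, and an Atkin operator $U$ for a group $\Gamma_1(\wp)$; see \S\S\ref{S:Shimura} and \ref{S:Atkin}. Our main result is as follows.

\begin{theorem}\label{T:Main}
Let $p\ge7$.
\begin{enumerate}
\item The geometric monodromy group of the family $x^3+\lambda x$, taken at all primes $\fq\ne\wp$ of $F$ simultaneously, is $\prod_{\fq}SL_2(O_{F,\fq})$. The congruence covers of the triangle curve of level prime to $p$ have potentially good reduction at $p$, and they reduce to the covers of the $j$-line defined by the projective monodromy of $\cA$.
\item For even $k>0$, the representation $H_k$ is unramified at every prime not dividing $\ell$. At the prime above $p$,
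\[
E_k(T)=\det(1-p^{k/2}T\Frob\mid H_k).
\]
\item If $p=7$ or $11$, then for even $k>0$,
\[
E_k(T)=\det\big(1-\eta^k\cT(\varpi)T+p^{k+1}T^2\mid\cS_{k+2}(\Delta)\big).
\]
\item If $p=7$, then for every $k\ge1$,
\[
M_k(T)=\det\big(1-\eta^kUT\mid\cS_{k+2}(\Gamma_1(\wp))\big).
\]
\end{enumerate}
\end{theorem}

In the two arithmetic cases we also obtain the value distribution of the sums over every finite field. For $t,m\in O_F$ with $4m-t^2$ totally positive, define the Hurwitz class number
\[
H(t,m):=\sum_{D}\frac{\#\mathrm{Pic}(D)}{[D^*:O_F^*]},
\]
where $D$ runs over the orders of the CM field $F[X]/(X^2-tX+m)$ which contain $O_F[X]$. Otherwise put $H(t,m):=0$.

\begin{theorem}\label{T:Class}
Let $p=7$ or $11$, let $q=p^n$, and let $t\in O_F$ be prime to $\wp$. Then
\begin{equation}\label{E:Class}
\#\{(a,b)\in\F_q^*\times\F_q:S_q(a,b)=\pm\eta^nt\}=(q-1)H(t,\varpi^n).
\end{equation}
For $p=11$ this accounts for all pairs with $b\ne0$. For $p=7$ it accounts for all pairs, and moreover
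\begin{equation}\label{E:Class7}
\#\{\lambda\in\F_q:S_q(1,\lambda)=-\eta^nt\}=
\begin{cases}3H(t,\varpi^n)&\text{if }t\equiv1\bmod\wp,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

Formulas of this kind are known for Kloosterman sums in characteristics $2$ and $3$, where the sums count points on elliptic curves \cite{LW,KL,H2}. Here the curves $y^p-y=x^3+\lambda x$ have genus $6$ and $10$. Hoffman, Li, Long and Tu \cite{HLLT} express Hecke traces for certain arithmetic triangle groups, at almost all primes, by tame hypergeometric sums. We use rigidity as they do, but at a prime where two vertices of the triangle collide and the ramification becomes wild.

Concerning part 1, Katz \cite{Katz87} determined the Zariski closure of the monodromy group, and Perret-Gentil \cite{PG} found the integral monodromy of Kloosterman sheaves for large $\ell$. Bouw and Pries \cite{BP} and Obus \cite{Obus} obtained $PSL_2(\F_\ell)$-covers of the affine line, ramified like ours, inside the stable reduction of three-point covers. We make such a degeneration explicit and show that it loses neither monodromy nor cohomology.

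The same argument applies to the Kloosterman family.

\begin{theorem}\label{T:Kl}
Let $p\ge3$. The projective geometric monodromy group of the Kloosterman family $x+j/x$, taken at all primes not above $p$, is the closure of Hecke's triangle group $(2,p,\infty)$. For even $k>0$, the pure part of its $k$-th symmetric power $L$-function is $\det(1-p^{k/2}T\Frob\mid H_k)$, where $H_k$ is now attached to the cusp forms of weight $k+2$ for that group.
\end{theorem}

We do not determine the Newton polygon of $M_k(T)$. Part 4 shows that for $p=7$ this problem, posed in \cite{H} by analogy with the Gouv\^ea--Mazur conjecture, is precisely the slope problem for an Atkin operator.

In \S\ref{S:Rel} we lift the family to characteristic zero by deforming Artin--Schreier theory to Kummer theory \cite{SOS}. We insert a quadratic character which is trivial modulo $p$. Without it one would obtain the group $(2,3,2p)$, for which the genus count below fails. In \S\ref{S:Mon} a comparison of genera shows that the two fibres have the same monodromy. In \S\ref{S:Cohom} we compare their cohomology. In \S\ref{S:Fibres} we set the Lefschetz formula against the Eichler--Selberg formula, following Ihara \cite{Ihara} but arguing in the opposite direction, and obtain Theorem \ref{T:Class}. Part 4 is deduced in \S\ref{S:Atkin}.

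\section{Relative Theory}\label{S:Rel}

\subsection{The Two Families}

We treat two cases together:
\begin{alignat*}{3}
&\text{(C)}\quad&&f=x^3/j+x,\quad p\ge7,\qquad&&\Delta\text{ of signature }(2,3,p),\\
&\text{(K)}\quad&&f=x+j/x,\quad p\ge3,\qquad&&\Delta\text{ of signature }(2,p,\infty).
\end{alignat*}
Let $\fl$ be a prime of $K$ of residue characteristic $\ell\ne p$. All sheaves have coefficients in $K_\fl$. Let $\cL_\psi$ be the Artin--Schreier sheaf of the character $1\mapsto\zeta$.

The first compactly supported cohomology of $\cL_\psi(f)$ in the variable $x$ is a lisse sheaf $\cA$ of rank two on $\mathbb G_m/\F_p$. Its trace function is minus the exponential sum of $f$. Its determinant is $K_\fl(-1)$, since cup product and $x\mapsto-x$ give an alternating pairing. Both of its slopes at infinity equal $1/2$ \cite{Katz87,GKM}. In case (C) this is the usual slope $3/2$ in the variable $\lambda$, with $j=\lambda^3$.

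\begin{lemma}\label{L:Inertia}
The projective image of inertia at infinity is dihedral of order $2p$. It is the Galois group of an extension $u^2=j$, $y^p-y=cu$, with $c\in\overline\F_p^*$.
\end{lemma}

\begin{proof}
The slopes are not integers, so the representation of inertia is irreducible. As $p$ is odd, it is induced from a character $\theta$ of Swan conductor one on the cover $u^2=j$ \cite[1.14]{GKM}. Thus $\theta$ is $\cL_\psi(c'u)$ times a tame character. Tame characters are invariant under $u\mapsto-u$, so the ratio of $\theta$ to its conjugate is $\cL_\psi(2c'u)$.
\end{proof}

\subsection{Lifting to Characteristic Zero}

Put $\varepsilon:=\zeta-1$, and let $R$ be the localization of $\Z[\zeta]$ at $\varepsilon$. Define
\[
g:=1+\varepsilon^pf,\qquad
J:=\begin{cases}-4\varepsilon^{2p}j/27&\text{in case (C)},\\4\varepsilon^{2p}j&\text{in case (K)}.\end{cases}
\]
For $j\ne0$, the numerator of $g$ has a multiple root exactly when $J=1$, and its discriminant vanishes simply there. Let
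\[
Y:=\mathrm{Spec}\,R[j,j^{-1},(1-J)^{-1}].
\]
The generic fibre of $Y$ is the $J$-line with $0,1,\infty$ removed. The special fibre is $\mathbb G_m$.

\begin{theorem}\label{T:Lift}
There is a lisse sheaf $\cL$ of rank two on $Y$ whose special fibre is $\cA$. At a complex point its stalk is the first compactly supported cohomology of the rank one local system of $g^{1/2\pm1/p}$.
\end{theorem}

\begin{proof}
Write $x=X_1/X_0$. Let $Z\subset\PP^1_Y$ be the zero scheme of
\[
X_0\big(X_0^3+\varepsilon^p(X_1^3/j+X_1X_0^2)\big)\quad\text{or}\quad
X_0X_1\big(X_0X_1+\varepsilon^p(X_1^2+jX_0^2)\big),
\]
according to the case. This form is nonzero on every fibre, so $Z$ is finite and flat over $Y$. On the complement of $Z$, the function $f$ is regular and $g$ is a unit. Consider there the covers
\[
\frac{(1+\varepsilon y)^p-1}{\varepsilon^p}=f\qquad\text{and}\qquad w^2=g.
\]

The first equation is monic in $y$, with derivative the unit $p\varepsilon^{1-p}(1+\varepsilon y)^{p-1}$. It is an \'etale $\Z/p$-torsor for the action $y\mapsto\zeta y+1$. Modulo $\varepsilon$ it becomes $y^p-y=f$, while in characteristic zero it extracts a $p$-th root of $g$. The second cover is \'etale, and it is split modulo $\varepsilon$. Together they define a lisse rank one sheaf $\mathcal K$. It equals $\cL_\psi(f)$ on the special fibre, and over $\mathbb C$ it has local monodromy $-\zeta^{\pm1}$ at each zero of $g$. Let $\cL$ be its first direct image with compact supports on $Y$.

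By the theorem of Deligne and Laumon \cite[2.1.1, 2.1.2]{Laumon}, $\cL$ is lisse provided that
\[
\sum_{z\in Z_s}\big(1+\mathrm{Swan}_z\mathcal K\big)
\]
is independent of the geometric point $s$ of $Y$. In characteristic zero there are four tame points. In characteristic $p$ the sum is $1+3$ in case (C) and $2+2$ in case (K). It is therefore always $4$. The stalks are given by proper base change.
\end{proof}

\begin{lemma}\label{L:Triangle}
The projective monodromy representation of $\cL$ on $Y(\mathbb C)$ is conjugate in $PGL_2(\mathbb C)$ to the uniformizing representation onto $\Delta$. The vertices of orders $2$ and $p$ are $J=\infty$ and $J=1$.
\end{lemma}

\begin{proof}
Let $\gamma_0,\gamma_1,\gamma_\infty$ be projective local monodromies with product one. A loop around $J=1$ exchanges two zeros of $g$ by a half twist. A half twist of two punctures with monodromy $\tau$ has eigenvalue ratio $-\tau^{\pm1}$, as in the Burau representation \cite{McM}. Hence $\gamma_1$ has eigenvalue ratio $\zeta^{\pm1}$.

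At infinity, substitute $j=v^{-2}$ and $x=x'/v$. Then $vg$ becomes
\[
v+\varepsilon^p(x'^3+x')\quad\text{or}\quad v+\varepsilon^p(x'+1/x'),
\]
and the four punctures remain distinct at $v=0$. The factor $v$ only twists $\cL$ by a rank one sheaf. Thus $\gamma_\infty^2=1$.

In case (C), the substitution $j=v^3$, $x=vx'$ gives $g=1+\varepsilon^p(x'^3+vx')$, so $\gamma_0^3=1$. Neither $\gamma_0$ nor $\gamma_\infty$ is trivial, since $\gamma_1$ has order $p$. In case (K), a loop around $0$ carries a zero of $g$ once around the pole $x=0$. These punctures have inverse monodromies, so $\gamma_0$ is unipotent \cite[\S12]{DM}. Again $\gamma_\infty\ne1$.

We may therefore lift $\gamma_0,\gamma_1$ to $SL_2(\mathbb C)$ so that
\begin{equation}\label{E:Traces}
\Tr\gamma_0=1\text{ or }2,\qquad\Tr\gamma_1=2\cos(\pi/p),\qquad\Tr\gamma_0\gamma_1=0.
\end{equation}
The pair is irreducible because $(\Tr\gamma_0)^2+(\Tr\gamma_1)^2\ne4$. An irreducible pair is determined up to conjugacy by these three traces, and the generators of $\Delta$ have the same ones.
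\end{proof}

\section{Monodromy}\label{S:Mon}

\subsection{Specialization}

Letting $\fl$ vary, we obtain a homomorphism $\pi_1(Y)\to\prod_{\fl\nmid p}PGL_2(K_\fl)$. Over $\mathbb C$ all the sheaves $\cL$ come from one local system with coefficients in $K$. By Lemma \ref{L:Triangle}, the image of $\pi_1(Y_{\overline\Q})$ is the closure $\overline\Delta$ of $\Delta$. A finite quotient $G$ of $\overline\Delta$ defines a $G$-cover $X_G$ of $\PP^1$. These are the congruence covers of Theorem \ref{T:Main}.

\begin{theorem}\label{T:Special}
The image of $\pi_1(Y_{\overline\F_p})$ is also $\overline\Delta$. Each $X_G$ has potentially good reduction above $p$, and it reduces to the corresponding $G$-cover in characteristic $p$.
\end{theorem}

\begin{proof}
Let $\overline R$ be the valuation ring of a place of $\overline\Q$ above $p$. Since $Y_{\overline R}$ is normal, $\pi_1(Y_{\overline\Q})\to\pi_1(Y_{\overline R})$ is surjective. Hence the image of $\pi_1(Y_{\overline\F_p})$ lies in $\overline\Delta$, and each $G$ defines an \'etale $G$-cover of $Y_{\overline R}$.

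A quotient of a smooth relative curve by a finite group is smooth, so it suffices to treat large $G$. We assume that $\gamma_1$ and $\gamma_\infty$ have orders $p$ and $2$ in $G$. We also assume that the inertia group at infinity in characteristic $p$ has order divisible by $2p$.

Let $G_0\subset G$ be the image of $\pi_1(Y_{\overline\F_p})$. The special fibre of the cover has $[G:G_0]$ components. Let $g_0$ be the genus of the smooth completion of each, and let $g_1$ be the genus of $X_G$.

By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the cover is locally a Kummer cover along the section $j=0$. Its ramification index $e$ there is thus the same on both fibres. By Lemma \ref{L:Inertia}, the local extension at infinity in characteristic $p$ is a compositum of extensions $u^2=j$, $y^p-y=cu$. Its degree is $2P$ for some power $P\ge p$ of $p$, and its only positive lower ramification jump is $1$. Its different has exponent $(2P-1)+(P-1)$. The Riemann--Hurwitz formula gives
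\[
2g_1-2=|G|\Big(\frac12-\frac1e-\frac1p\Big),\qquad
2g_0-2=|G_0|\Big(\frac12-\frac1e-\frac1P\Big).
\]
Consequently,
\begin{equation}\label{E:Genus}
[G:G_0](g_0-1)\ge g_1-1.
\end{equation}

Now descend the cover to a discrete valuation ring $R'\subset\overline R$, and let $\mathcal X$ be the normalization of $\PP^1_{R'}$ in it. The special fibre of $\mathcal X$ is generically smooth. It has no embedded points, as $\mathcal X$ is normal. It is therefore a reduced, geometrically connected curve of arithmetic genus $g_1$. The genera of its normalized components add up to at most $g_1$, so
\[
[G:G_0]\,g_0\le g_1.
\]
With (\ref{E:Genus}), this forces $G_0=G$ and $g_0=g_1$. An integral curve whose geometric and arithmetic genera agree is smooth.
\end{proof}

\subsection{The Closure of $\Delta$}

We now take case (C) and finish the proof of Theorem \ref{T:Main}(1). With $\gamma_0,\gamma_1\in SL_2(\mathbb R)$ as in (\ref{E:Traces}), let
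\[
\cO:=O_F+O_F\gamma_0+O_F\gamma_1+O_F\gamma_0\gamma_1.
\]
This is a quaternion order. Its reduced discriminant is generated by $4\cos^2(\pi/p)-3=\zeta+\zeta^{-1}-1$, which is a unit. Thus $\cO_\fq\cong M_2(O_{F,\fq})$ for every prime $\fq$ of $F$. Let $\kappa_\fq$ be the residue field. The first step below goes back to Macbeath; see also \cite{CV}.

\begin{lemma}\label{L:Surj}
The group $\Delta$ has dense image in $\prod_{\fq\ne\wp}PSL_2(\kappa_\fq)$. A closed subgroup of $\prod_{\fq\ne\wp}SL_2(O_{F,\fq})$ which maps onto this product is the whole group.
\end{lemma}

\begin{proof}
The group $\Delta$ is perfect, and each of its nontrivial quotients has an element of order $p\ge7$. Its image in $PSL_2(\kappa_\fq)$ is nontrivial, since $\gamma_0$ and $\gamma_1$ generate the matrix algebra. By Dickson's classification the image is $PSL_2$ of a subfield, and $|\kappa_\fq|>5$. The subfield contains $(\Tr\gamma_1)^2=2+\zeta+\zeta^{-1}$, which generates the ring $O_F$. So the image is everything.

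An isomorphism $PSL_2(\kappa_\fq)\to PSL_2(\kappa_{\fq'})$ comes from an isomorphism of fields and a conjugation. If it is compatible with $\Delta$, it matches the two reductions of $2+\zeta+\zeta^{-1}$, and so $\fq=\fq'$. Goursat's lemma for nonabelian simple groups gives the first assertion.

When $|\kappa|>5$, no proper closed subgroup of $SL_2(W(\kappa))$ maps onto $PSL_2(\kappa)$ \cite[Theorem 1.3]{Vasiu}. The kernel of this map therefore lies in the Frattini subgroup. This property passes to products, which proves the second assertion.
\end{proof}

Choose one $\fl$ above each $\fq\ne\wp$. The monodromy group of $x^3+\lambda x$ has determinant one. By Theorem \ref{T:Special}, its projective image is a normal subgroup of index dividing $3$ in $\overline\Delta$. As $\Delta$ is perfect, the index is one. After conjugation the group therefore lies in $\prod SL_2(O_{F,\fq})$, and it equals this product by Lemma \ref{L:Surj}.

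\section{Cohomological Formula for $E_k(T)$}\label{S:Cohom}

For even $k>0$, define
\[
V_k:=\mathrm{Sym}^k\cL\otimes(\det\cL)^{-k/2},\qquad H_k:=H^1(\PP^1_{\overline\Q},\iota_*V_k).
\]
The sheaf $V_k$ depends only on the projective monodromy, and its special fibre is $(\mathrm{Sym}^k\cA)(k/2)$. By Lemma \ref{L:Triangle}, $H_k$ is the parabolic cohomology of $\Delta$ in weight $k+2$.

\begin{remark}\label{R:Unique}
The Galois action on $H_k$ depends only on $\Delta$. Indeed, $\Delta$ has trivial centralizer in $PGL_2$, so the projective representation of $\pi_1(Y_{\overline\Q})$ has only one extension to $\pi_1(Y_K)$.
\end{remark}

\subsection{The Prime above $p$}

\begin{theorem}\label{T:Cohom}
In both cases, $H_k$ is isomorphic to $H^1(\PP^1_{\overline\F_p},\iota_*V_k)$ as a representation of the decomposition group at $p$.
\end{theorem}

\begin{proof}
Write $V=V_k$, and let $R\Psi$ denote nearby cycles on $\PP^1_R$. On $Y$ we have $R\Psi V=V$. Hence the natural map $\iota_!V\to R\iota_*V$ on the special fibre factors as
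\[
\iota_!V\to R\Psi(\iota_!V)\to R\Psi(R\iota_*V)\to R\iota_*V.
\]
Taking cohomology gives equivariant maps
\[
H^1_c(Y_{\overline\F_p},V)\to H^1_c(Y_{\overline\Q},V)\to H^1(Y_{\overline\Q},V)\to H^1(Y_{\overline\F_p},V).
\]
The middle map has image $H_k$, and the composite has image $H^1(\PP^1_{\overline\F_p},\iota_*V)$. The latter space is thus a subquotient of $H_k$, and it remains to compare dimensions.

By Theorem \ref{T:Special}, the monodromy is Zariski dense in $PGL_2$ on both fibres, so $H^0$ and $H^2$ vanish. The inertia invariants at $j=0$ have the same dimension $d_0$ on both fibres, by Abhyankar's lemma. Let $d_2$, $d_p$ and $d_\infty$ be the dimensions of the invariants in $V$ of an element of order $2$, an element of order $p$, and a dihedral group of order $2p$. The Grothendieck--Ogg--Shafarevich formula and Lemma \ref{L:Inertia} give
\begin{align*}
\dim H_k&=(k+1)-d_0-d_2-d_p,\\
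\dim H^1(\PP^1_{\overline\F_p},\iota_*V)&=\tfrac12(k+1-d_p)-d_0-d_\infty.
\end{align*}
These agree because $(k+1)+2d_\infty=2d_2+d_p$. This relation holds for any representation of the dihedral group, as one checks on the trivial, sign and two-dimensional representations.
\end{proof}

Theorems \ref{T:Special} and \ref{T:Cohom} prove Theorem \ref{T:Kl}. They also give the formula in Theorem \ref{T:Main}(2). From now on we consider only case (C).

\subsection{The Other Primes}

\begin{theorem}
$H_k$ is unramified at every prime $v\nmid p\ell$ of $K$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the universal smooth Weierstrass curve over the local ring at $v$. The function $h=2y+a_1x+a_3$ is a unit on $\mathcal E\setminus\mathcal E[2]$, and $h^2$ is a polynomial in $x$. Hence $[-1]$ acts on the Kummer sheaf of $(h^2)^{\pm1/p}$, where the sign is that of Theorem \ref{T:Lift}. Let $\cL'$ be the minus part of its first direct image with compact supports.

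Every stalk of $\cL'$ has rank two. In characteristic different from $2$, it is the cohomology of $(h^2)^{1/2\pm1/p}$ on the affine $x$-line with three points removed. For an ordinary curve in characteristic $2$, the whole $H^1_c$ has rank two. Its plus part is the cohomology of a nontrivial Kummer sheaf on $\mathbb G_m$, which is zero. For a supersingular curve, $h$ is constant and the stalk is the $H^1$ of the curve.

The specialization maps of $\cL'$ are injective. Indeed, $\mathcal E[2]$ is flat, so it meets the Milnor fibre at each of its points, and the extension by zero has no vanishing cycles in degree zero. Thus $\cL'$ is lisse.

A change of Weierstrass equation multiplies $h$ by a unit of the base, and so twists $\cL'$ by a sheaf of rank one. Therefore $\mathrm{Sym}^k\cL'\otimes(\det\cL')^{-k/2}$ descends to the moduli stack of elliptic curves. Its pullback by the curve $y^2=g(x)$ over $Y_K$ is $V_k$, and this curve has modular invariant $1728J/(J-1)$. It follows that $H_k$ is a summand of the parabolic cohomology of a lisse sheaf on the modular curve of full level $N$, with $N=3$ or $4$ prime to $v$. That curve is the complement of a finite \'etale divisor in a smooth proper curve over the local ring, and the sheaf is tame along the divisor. Its cohomology is unramified \cite[XIII, \S2]{SGA1}.
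\end{proof}

\subsection{The Arithmetic Cases}\label{S:Shimura}

Let $p=7$ or $11$. Then $F$ has narrow class number one. The algebra $\cO\otimes\Q$ is split at the given embedding $F\subset\mathbb R$ and ramified at the other real places. Moreover $\Delta=\cO^1/\{\pm1\}$, where $\cO^1$ is the group of units of reduced norm one \cite{Takeuchi,Elkies}.

\medskip\noindent{\bf Hecke Operators.} For a real matrix $\gamma$ with positive determinant and bottom row $(c,d)$, put
\[
(\varphi|\gamma)(z):=(\det\gamma)^{k+1}(cz+d)^{-k-2}\varphi(\gamma z).
\]
Let $\Gamma\subset\cO^1$ have finite index. Let $\Xi\subset\cO$ be a union of double cosets of $\Gamma$, all of the same totally positive reduced norm $m$. Define the operator $[\Xi]\varphi:=\sum_{\gamma\in\Gamma\backslash\Xi}\varphi|\gamma$ on $\cS_{k+2}(\Gamma)$. When $\Gamma=\cO^1$ and $\Xi$ consists of all elements of norm $m$, we write $\cT(m)$. The usual relation holds:
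\begin{equation}\label{E:HeckeRel}
\cT(\varpi)\cT(\varpi^n)=\cT(\varpi^{n+1})+p\varpi^k\cT(\varpi^{n-1}).
\end{equation}

\medskip\noindent{\bf Congruence Relation.} We use the following theorem of Shimura, Ohta and Carayol \cite{Shimura,Ohta,Carayol}. The Shimura curve $X$ of $\Delta$ and its tower of level structures have canonical models over $F$. The tower defines a $PGL_2$-local system away from the elliptic points, and hence a sheaf $V_k'$ for each even $k>0$. The space $H^1(X_{\overline\Q},\iota_*V_k')$ is unramified at $\wp$, and its characteristic polynomial of Frobenius is
\begin{equation}\label{E:ES}
\det\big(1-\varpi^{-k/2}\cT(\varpi)T+pT^2\mid\cS_{k+2}(\Delta)\big).
\end{equation}

The three elliptic points have different orders, so they are rational over $F$. Their complement in $X_K$ is therefore $Y_K$. By Lemma \ref{L:Triangle} and Remark \ref{R:Unique}, $V_k'\cong V_k$ on $Y_K$. Since $K/F$ is totally ramified at $\wp$, the polynomial (\ref{E:ES}) equals $\det(1-T\Frob\mid H_k)$. Replacing $T$ by $p^{k/2}T$ proves Theorem \ref{T:Main}(3).

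\section{Fibres}\label{S:Fibres}

We continue to assume that $p=7$ or $11$.

\subsection{The Trace Formula}

Let $k\ge1$, with $k$ even if $-1\in\Gamma$. Since $\Gamma$ is cocompact, the Eichler--Selberg formula \cite[\S6.4]{Miyake} reads
\begin{equation}\label{E:TF}
\Tr\,[\Xi]=A_\Gamma(k+1)\sum_{c\in\Xi\cap F}c^k
-\sum_\gamma\frac1{|\Gamma_\gamma|}\,\frac{\rho_\gamma^{k+1}}{\rho_\gamma-\bar\rho_\gamma}.
\end{equation}
Here $A_\Gamma$ is a constant depending only on $\Gamma$. The second sum runs over the $\Gamma$-conjugacy classes of elliptic elements of $\Xi$, and $\Gamma_\gamma$ is the centralizer. The number $\bar\rho_\gamma$ is the eigenvalue $cz+d$ of $\gamma$ at its fixed point $z$ in the upper half plane.

\begin{lemma}\label{L:Mass}
Let $4m-t^2$ be totally positive, and let $\rho$ be a root of $X^2-tX+m$. The sum of $1/|\cO^1_\gamma|$ over the $\cO^1$-classes of elements $\gamma\in\cO$ with $\rho_\gamma=\rho$ is $H(t,m)/2$.
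\end{lemma}

\begin{proof}
Elements of trace $t$ and norm $m$ correspond to optimal embeddings of the orders $D$ which occur in $H(t,m)$. The order $\cO$ has class number one and is a matrix ring at every finite place. By Eichler's formula \cite[III.5]{Vigneras}, $D$ has $\#\mathrm{Pic}(D)$ optimal embeddings up to $\cO^*$. Each splits into $[\nrd\cO^*:N(D^*)]$ classes under $\cO^1$.

The group $\nrd\cO^*$ consists of the units positive at the ramified real places. The units of $F$ have all signatures, and the totally positive ones are squares. Hence $N(D^*)=O_F^{*2}$ and the index is $2$. Conjugation by a unit whose norm is negative at the split place exchanges $\rho$ and $\bar\rho$. So exactly $\#\mathrm{Pic}(D)$ classes have $\rho_\gamma=\rho$.

The centralizer is the group of roots of unity in $D$. Together with $O_F^*$ it generates $D^*$, so its order is $2[D^*:O_F^*]$.
\end{proof}

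For even $k$, define the polynomial $W_k$ of degree $k/2$ by $W_k(t^2/m)=m^{-k/2}P_k(t,m)$. An element of $\cO$ which is elliptic at the split place has $4m-t^2$ totally positive. Thus (\ref{E:TF}) becomes
\begin{equation}\label{E:TF2}
m^{-k/2}\Tr\cT(m)=A_mW_k(4)-\frac12\sum_{t\in O_F}H(t,m)W_k(t^2/m),
\end{equation}
with $A_m$ independent of $k$.

\subsection{Proof of Theorem \ref{T:Class}}

Fix $q=p^n$, and identify $\overline K_\fl$ with $\mathbb C$ compatibly with $K$. We compute the trace of $\Frob_q$ on $H_k$ in two ways.

\medskip\noindent{\bf Lefschetz Formula.} By Theorem \ref{T:Cohom}, minus the trace is the sum of the local traces of $\iota_*V_k$ over $\PP^1(\F_q)$. A point $j\in\F_q^*$ contributes $W_k(S_q(a,b)^2/q)$, where $(a,b)$ is any of the $q-1$ pairs with $b^3/a=j$.

For $j=0$, let $V$ be the normalized $k$-th symmetric power of the cohomology of $\cL_\psi(x^3)$. The group $\mu_3$ acts on $V$ through $x$, and the stalk at $0$ is $V^{\mu_3}$. The sheaf on $\mathbb G_m$ belonging to the sums $S_q(a,0)$ is the twist of $V$ by the torsor of cube roots of $a$. Nontrivial Kummer sheaves have no cohomology. Hence $j=0$ contributes the average of $W_k(S_q(a,0)^2/q)$ over $a\in\F_q^*$.

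At infinity, the decomposition group normalizes a dihedral subgroup of $PGL_2$, so its projective image is finite. The contribution is an average of values $W_k(2+\xi+\xi^{-1})$, over certain roots of unity $\xi$ which do not depend on $k$. Altogether,
\begin{equation}\label{E:Lef}
-\Tr(\Frob_q\mid H_k)=\frac1{q-1}\sum_{a,b}W_k\big(S_q(a,b)^2/q\big)+\int W_k\,d\nu_1,
\end{equation}
where $\nu_1$ is a measure supported on finitely many algebraic integers.

\medskip\noindent{\bf Comparison.} By (\ref{E:HeckeRel}) and (\ref{E:ES}),
\[
\Tr(\Frob_q\mid H_k)=\varpi^{-nk/2}\Tr\cT(\varpi^n)-p\,\varpi^{-(n-2)k/2}\Tr\cT(\varpi^{n-2}),
\]
where the last term is omitted if $n=1$. From (\ref{E:TF2}) we obtain
\begin{equation}\label{E:Sel}
-\Tr(\Frob_q\mid H_k)=\frac12\sum_tH(t,\varpi^n)W_k(t^2/\varpi^n)+\int W_k\,d\nu_2.
\end{equation}
Here $\nu_2$ is a signed measure, independent of $k$, supported on finitely many elements of $F$ with $\ord_\wp>-n$.

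Subtracting (\ref{E:Sel}) from (\ref{E:Lef}) gives a finitely supported signed measure $\nu$ which annihilates $W_k$ for every even $k>0$. The image of the Sato--Tate measure on $[0,4]$ does the same. The $W_k$, with $k=0$ included, span all polynomials. So $\nu$ agrees on polynomials with a multiple of that measure. Testing on the square of a polynomial which vanishes on the support of $\nu$ shows that the multiple is zero. Thus $\nu=0$.

If $t$ is prime to $\wp$, the point $t^2/\varpi^n$ lies outside the supports of $\nu_1$ and $\nu_2$. It equals $S^2/q$ exactly when $S=\pm\eta^nt$. Comparing the masses at this point proves (\ref{E:Class}). For $p=11$ and $b\ne0$, the slopes of the sum are $2/5$ and $3/5$ by Sperber's theorem \cite{Sperber}, \cite[\S3.1]{H}. Since $\ord_p\eta=2/5$, all such pairs are counted.

\medskip\noindent{\bf The Sign for $p=7$.}

\begin{lemma}\label{L:Sign}
If $p=7$, then $-S_q(a,b)/\eta^n$ lies in $O_F$ and is congruent to $a^{(q-1)/3}$ modulo $\wp$.
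\end{lemma}

\begin{proof}
Let $\hat y$ denote the Teichm\"uller lift, and let $\sigma(r)$ be the sum of the digits of $r$ in base $7$. Write $\zeta^{\Tr y}=\sum_{r=0}^{q-1}c_r\hat y^r$. By Stickelberger's theorem, $\ord_\varepsilon c_r=\sigma(r)$. We have
\[
S_q(a,b)=q+(q-1)\sum c_rc_s\hat a^r\hat b^s,
\]
summed over the pairs for which $3r+s$ is a positive multiple of $q-1$. For these pairs,
\[
6n\le\sigma(3r+s)\le3\sigma(r)+\sigma(s).
\]
Hence $\sigma(r)+\sigma(s)>2n$, except when $s=0$ and $r=(q-1)/3$. It follows that
\[
S_q(a,b)\equiv\hat a^{(q-1)/3}G_q\mod\varepsilon^{2n+1},
\]
where $G_q:=(q-1)c_{(q-1)/3}$ is a cubic Gauss sum. By the Hasse--Davenport relation, $-G_q=(-G_7)^n$. Finally, direct evaluation gives
\[
S_7(1,1)=(\zeta^2+\zeta^{-2})-(\zeta+\zeta^{-1})=-\eta.
\]
Thus $-G_7\equiv\eta\bmod\varepsilon^3$. Since $S_q(a,b)$ is real and $\eta$ generates $\wp$, the lemma follows.
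\end{proof}

Let $t\equiv1\bmod\wp$. As $-1$ is not a cube root of unity, Lemma \ref{L:Sign} shows that every pair counted in (\ref{E:Class}) has $S_q(a,b)=-\eta^nt$ and has $a$ a cube. There are $(q-1)/3$ nonzero cubes, and each gives the same collection of sums as $a=1$. This proves (\ref{E:Class7}) for such $t$. By the lemma, no other $t$ occurs when $a=1$. \qed

\begin{remark}
For $q=7$, the values of $t$ are $1$ for $\lambda=1,2,4$, then $1-\varpi$ for $\lambda=3,5,6$, and $\zeta^3+\zeta^{-3}-1$ for $\lambda=0$. The norms of $4\varpi-t^2$ are $251$, $167$ and $27$, and (\ref{E:Class7}) says that $H(t,\varpi)$ equals $1$, $1$ and $1/3$.
\end{remark}

\begin{remark}
For any $p\ge7$ and $b\ne0$, the slopes in \cite[\S3.1]{H} give $\ord_\wp(S_q(a,b)^2/q)=-n\lfloor p/6\rfloor$. So the normalized traces have the shape $t^2/\varpi^n$, with $t$ integral and $\varpi$ a generator of $\wp$, only for $p=7$ and $11$.
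\end{remark}

\section{$M_k(T)$ as a Hecke Polynomial}\label{S:Atkin}

Let $p=7$, and fix an isomorphism $\cO_\wp\cong M_2(O_{F,\wp})$. Let $\Gamma_0(\wp)$ and $\Gamma_1(\wp)$ be the subgroups of $\cO^1$ whose elements are upper triangular, respectively upper triangular unipotent, modulo $\wp$. By strong approximation $\cO^1$ maps onto $SL_2(\F_7)$, so $[\Gamma_0(\wp):\Gamma_1(\wp)]=6$. Define
\[
\Xi_n:=\Big\{\gamma\in\cO:\nrd\gamma=\varpi^n,\ \gamma\equiv\begin{pmatrix}1&*\\0&0\end{pmatrix}\bmod\wp\Big\},
\qquad U:=[\Xi_1].
\]
Strong approximation also identifies $\Gamma_1(\wp)\backslash\Xi_n$ with the corresponding set of cosets at $\wp$. These are represented by the matrices $\left(\begin{smallmatrix}1&b\\0&\varpi^n\end{smallmatrix}\right)$, with $b$ taken modulo $\varpi^n$. Multiplying representatives shows that $[\Xi_n]=U^n$.

\begin{theorem}
For every $k\ge1$, we have $M_k(T)=\det\big(1-\eta^kUT\mid\cS_{k+2}(\Gamma_1(\wp))\big)$.
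\end{theorem}

\begin{proof}
We apply (\ref{E:TF}) to $\Xi_n$. This set contains no scalars, and its elements have trace $t\equiv1\bmod\wp$.

Conversely, let $\gamma\in\cO$ be elliptic, with norm $\varpi^n$ and trace $t\equiv1$. Its reduction is an idempotent of rank one. A conjugate of $\gamma$ lies in $\Xi_n$ exactly when the image of its reduction is the first coordinate line. Hence the $\cO^1$-class of $\gamma$ meets $\Xi_n$ in a single $\Gamma_0(\wp)$-class, whose centralizer in $\cO^1$ lies in $\Gamma_0(\wp)$. Passing to $\Gamma_1(\wp)$ therefore multiplies the mass in Lemma \ref{L:Mass} by $6$. Adding the terms for $\rho$ and $\bar\rho$, we find
\[
\Tr U^n=-\sum_{t\equiv1\ (\wp)}3H(t,\varpi^n)P_k(t,\varpi^n).
\]
With $q=7^n$ we have $\eta^{nk}P_k(t,\varpi^n)=P_k(\eta^nt,q)$. By (\ref{E:Class7}),
\[
\Tr(\eta^kU)^n=-\sum_{\lambda\in\F_q}P_k(-S_q(1,\lambda),q).
\]
Substituting in (\ref{E:Mk}) proves the theorem, and completes the proof of Theorem \ref{T:Main}.
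\end{proof}

\end{document}
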